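\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfX}{\boldsymbol{X}}
\newcommand{\bfY}{\boldsymbol{Y}}
\newcommand{\bfZ}{\boldsymbol{Z}}
\newcommand{\bfI}{\boldsymbol{I}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oI}{\overline{I}}
\newcommand{\oL}{\overline{L}}
\newcommand{\dif}{\mathrm{d}}

\title{A recursive approach to the rough path lift of a controlled path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
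We give a short proof of the theorem of Cass, Driver, Litterer and Rossi
Ferrucci that a path controlled by a weakly geometric $p$-rough path lifts,
through an explicit ordered shuffle formula, to a weakly geometric $p$-rough
path, for every $p\geq1$. The proof consists of two inductions on the length of
a word, followed by Lyons's sewing theorem. It uses no identities between sets
of shuffles, no Lyndon basis and no smooth paths. As applications we recover the
change of controlling rough path and the associativity of the rough
integral.\\[0.5em]
MSC classes: 60L20
\end{abstract}

\section*{Introduction}

An irregular path can be prepared for integration in two ways. One may supply
its iterated integrals, which makes it a rough path in the sense of Lyons
\cite{Lyo98}, or supply its local expansion in terms of a given rough path,
which makes it a controlled path in the sense of Gubinelli \cite{Gub04}. The
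passage from the second description to the first is called the lift. It is what
allows images under smooth maps, rough integrals and solutions of differential
equations to serve as driving signals in their turn. For $2\leq p<3$ it takes a
brief computation \cite{Gub04,FH20}, and for branched rough paths an inductive
definition is indicated in \cite[Remark 8.7]{Gub10}.

For weakly geometric rough paths and arbitrary $p$, Cass, Driver, Litterer and
Rossi Ferrucci \cite{CDLR22} wrote down a local approximation to the lift in
terms of ordered shuffles and proved that it is an almost rough path, extending
results on integrals of one-forms \cite{Lyo98,LCL07,CDLL16}. Their proof rests
on two identities between multisets of shuffles. Almost multiplicativity is
checked by expanding in coordinates, with separate computations for level two
and for the higher levels, and the Lyndon basis is used to pass from approximate
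to exact integration by parts. A branched counterpart, based on grafting of
trees, is given in \cite{Fer22}.

In this paper we prove the same theorem from a single property of the ordered
shuffle formula: the recursion it satisfies when a letter is appended to a word.
The main idea is to replace the second increment in Chen's identity by an
arbitrary word $b$. The resulting statement, Lemma \ref{lem:base}, can be proved
by induction on the length of $b$. Its only non-negligible error term is the
remainder of the controlled path itself, and when we put the increment back in
place of $b$ these remainders cancel exactly. All levels are treated together.

The algebra we use is known. The description of ordered shuffles as iterated
half-shuffles \cite{Sch58} is used by Yang \cite{Yan16}, who studies the
integration of one-forms through the Malvenuto--Reutenauer algebra. Our recursion
is the transpose of the one with which Colmenarejo and Prei{\ss} \cite{CP20}
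compute signatures of polynomial images of paths, and Lemmas \ref{lem:coalg} and
\ref{lem:comp} are dual forms of their homomorphism and composition properties.
We include the proofs, which take a few lines. The closest antecedent of Lemma
\ref{lem:base} is the exact cocycle identity for polynomial one-forms of Lyons
and Yang \cite{LY14}, which they derive from signatures of bounded variation
paths. The splitting of an increment by the coproduct in its proof also appears
in the work of Boedihardjo and Geng \cite{BG22} on Lipschitz functions of
controlled paths. Our contribution is Lemma \ref{lem:base} and the proof it
yields for general controlled paths.

The paper has three sections. Section \ref{sec:alg} contains the recursion and
the first induction. Section \ref{sec:lift} contains the second induction and the
main result, Theorem \ref{thm:main}, for which the only result we quote is
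Lyons's sewing theorem. In Section \ref{sec:appl}, which is not needed for the
main result, we apply the same tools to two further results of \cite{CDLR22}.

\section{The shuffle coproduct and ordered shuffles}\label{sec:alg}

Fix $p\geq1$ and set $N\coloneqq\lfloor p\rfloor$. The letters $S,U,V,W$ denote
finite-dimensional real normed spaces. We work in the algebras
\[
T^N(V)\coloneqq\bigoplus_{n\leq N}V^{\otimes n},\qquad
T^N_\boxtimes(V)\coloneqq\bigoplus_{i+j\leq N}V^{\otimes i}\boxtimes V^{\otimes j},
\]
where $\boxtimes$ is the external tensor product. Multiplication is written by
juxtaposition, and is factorwise in the second algebra. Terms of total degree
greater than $N$ are always discarded, and $x^n$ is the component of $x$ of
degree $n$. A \emph{word} of length $|a|=n\leq N$ is a product $a=v_1\cdots v_n$
of vectors of norm at most one. For $B\subseteq\{1,\ldots,n\}$ we write $a_B$ for
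the subword in the positions $B$, with $a_\varnothing=1$.

The \emph{shuffle coproduct} $\Delta\colon T^N(V)\to T^N_\boxtimes(V)$ is the
algebra morphism with $\Delta v=v\boxtimes1+1\boxtimes v$ for $v\in V$. On words,
\[
\Delta a=\sum_B a_B\boxtimes a_{B^c}\eqqcolon\sum a_{(1)}\boxtimes a_{(2)}.
\]
Splitting either factor again gives the sum
$\sum a_{(1)}\boxtimes a_{(2)}\boxtimes a_{(3)}$ over all ways of distributing
the letters of $a$ among three subwords. This sum is symmetric in its three
factors.

\begin{defn}[Ordered shuffle map]\label{def:Phi}
For a linear map $h\colon T^N(V)\to U$, let $\Phi_h\colon T^N(V)\to T^N(U)$ be
the linear map given by $\Phi_h(1)=1$ and, on words of length $n\geq1$, by
\begin{equation}\label{eq:Phi}
\Phi_h(a)\coloneqq\sum h(a_{B_1})\cdots h(a_{B_m}).
\end{equation}
The sum runs over all partitions of $\{1,\ldots,n\}$ into any number $m$ of
non-empty blocks, numbered so that $\max B_1<\cdots<\max B_m$.
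\end{defn}

A partition numbered in this way is the same thing as an ordered shuffle: the
shuffle maps its $i$-th group of indices increasingly onto $B_i$. The tensor
$\Phi_h(a)$ has degree at most $n$. Its component of degree one is $h(a)$, and
its higher components involve $h$ only in degrees $1,\ldots,n-1$.

\begin{expl}
For three letters,
\[
\Phi_h(v_1v_2v_3)=h(v_1v_2v_3)+h(v_1)h(v_2v_3)+h(v_2)h(v_1v_3)
+h(v_1v_2)h(v_3)+h(v_1)h(v_2)h(v_3).
\]
\end{expl}

The last letter of a word always lies in the last block. Choosing the rest of
that block, and then partitioning the letters that remain, gives the recursion
\begin{equation}\label{eq:rec}
\Phi_h(av)=\sum\Phi_h(a_{(1)})\,h(a_{(2)}v),\qquad a\in T^{N-1}(V),\ v\in V.
\end{equation}
Together with $\Phi_h(1)=1$ it determines $\Phi_h$. It is the algebraic form of
the equation $\dif\bfY=\bfY\,\dif Y$ solved by the signature $\bfY$ of a path $Y$.

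\begin{lem}\label{lem:coalg}
$\Delta\circ\Phi_h=(\Phi_h\boxtimes\Phi_h)\circ\Delta$.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_h$. The two sides agree on $1$. If they agree on words of length
at most $|a|$, then by \eqref{eq:rec} and the fact that $h$ takes values in $U$,
\begin{align*}
\Delta\Phi(av)
&=\sum\big(\Phi(a_{(1)})\boxtimes\Phi(a_{(2)})\big)
  \big(h(a_{(3)}v)\boxtimes1+1\boxtimes h(a_{(3)}v)\big)\\
&=\sum\big(\Phi(a_{(1)}v)\boxtimes\Phi(a_{(2)})
  +\Phi(a_{(1)})\boxtimes\Phi(a_{(2)}v)\big)
 =(\Phi\boxtimes\Phi)\Delta(av).
\end{align*}
The second equality uses the symmetry of the triple sum and \eqref{eq:rec} again.
\end{proof}

\section{Weakly geometric rough paths and the lift}\label{sec:lift}

Fix a \emph{control} $\omega$, that is, a continuous, non-negative and
superadditive function of $0\leq s\leq t\leq T$ which vanishes for $s=t$. For
quantities depending on times $s\leq u\leq t$ we write $A\approx_m B$ if
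$|A-B|\leq C\omega(s,t)^{m/p}$ for a constant $C$ independent of the times, and
we abbreviate $\approx_{N+1}$ to $\approx$. Such a relation is preserved by
uniformly bounded linear maps and remains true if $m$ is lowered. Multiplying it
by a quantity which is $\approx_k0$ raises $m$ by $k$.

\begin{defn}[Weakly geometric rough path]\label{def:rp}
A $V$-valued \emph{weakly geometric $p$-rough path} controlled by $\omega$ is a
continuous map $(s,t)\mapsto\bfX_{st}\in T^N(V)$ with $\bfX^0=1$ and the
following properties.
\begin{description}
\item[Regularity.] $\bfX^n_{st}\approx_n0$ for $1\leq n\leq N$.
\item[Multiplicativity.] $\bfX_{su}\bfX_{ut}=\bfX_{st}$ for $s\leq u\leq t$.
\item[Integration by parts.] $\Delta\bfX_{st}=\bfX_{st}\boxtimes\bfX_{st}$ in
$T^N_\boxtimes(V)$.
\end{description}
If the last two identities are only required with $\approx$ in place of $=$, we
speak of an \emph{almost rough path}.
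\end{defn}

From now on $\bfX$ is a fixed $V$-valued weakly geometric $p$-rough path.

\begin{defn}[Controlled path]\label{def:contr}
A $U$-valued \emph{$\bfX$-controlled path} is a family of linear maps
$\oH_t\colon T^{N-1}(V)\to U$, which we extend by zero to $V^{\otimes N}$, such
that uniformly over words $b$
\begin{equation}\label{eq:R}
R_{st}(b)\coloneqq\oH_s(\bfX_{st}b)-\oH_t(b)\approx_{N-|b|}0.
\end{equation}
Its \emph{trace} is the path $H_t\coloneqq\oH_t(1)$.
\end{defn}

For $|b|\leq N-2$ condition \eqref{eq:R} is the usual expansion of the Gubinelli
derivatives, for $|b|=N-1$ it is the regularity of the last derivative, and for
$|b|=N$ it is void. Taking $s=0$ shows that $\oH$ is bounded, and then
\eqref{eq:R} gives $\oH_t\approx_1\oH_s$. The definition therefore agrees with
that of \cite{CDLR22}. We write $\Phi_t\coloneqq\Phi_{\oH_t}$; these maps are
bounded and continuous in $t$.

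\begin{defn}[Approximate lift]\label{def:lift}
Define $\bfZ_{st}\in T^N(U)$ by
\[
\bfZ^0_{st}\coloneqq1,\qquad\bfZ^1_{st}\coloneqq H_t-H_s,\qquad
\bfZ^m_{st}\coloneqq\Phi_s(\bfX_{st})^m\quad(2\leq m\leq N).
\]
\end{defn}

This is the functional $\upharpoonleft_{\bfX}\!\oH$ of \cite[\S2]{CDLR22}.
Indeed, for $m\geq2$, formula \eqref{eq:Phi} reads in coordinates
\[
\bfZ_{st}^{(k_1,\ldots,k_m)}
=\sum_{\substack{|\gamma^1|,\ldots,|\gamma^m|\geq1\\
|\gamma^1|+\cdots+|\gamma^m|\leq N}}\
\sum_{\gamma\in\overline{\mathrm{Sh}}(\gamma^1,\ldots,\gamma^m)}
\oH^{k_1}_{\gamma^1;s}\cdots\oH^{k_m}_{\gamma^m;s}\,\bfX^\gamma_{st},
\]
where the inner sum is over ordered shuffles, counted with multiplicity.

Only the levels $\bfX^n$ with $n\geq m$ contribute to $\bfZ^m$ for $m\geq2$, and
$H_t\approx_1H_s$. Thus $\bfZ$ is continuous and satisfies the regularity
condition; in particular $\bfZ_{st}\approx_11$. Moreover
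$\Phi_s(\bfX_{st})^1=\oH_s(\bfX_{st})-H_s$, so the definition can be restated as
\begin{equation}\label{eq:Z}
\Phi_s(\bfX_{st})=\bfZ_{st}+R_{st}(1).
\end{equation}
The next lemma extends this identity from the empty word to all words.

\begin{lem}[Change of base point]\label{lem:base}
Uniformly over words $b$,
\[
\Phi_s(\bfX_{st}b)\approx_{N+1-|b|}\bfZ_{st}\Phi_t(b)+R_{st}(b).
\]
\end{lem}

\begin{proof}
We argue by induction on $n=|b|$, the case $n=0$ being \eqref{eq:Z}. Let $b=av$
with $v\in V$, and write $\sim$ for $\approx_{N+1-n}$. Only the levels of
$\bfX_{st}$ up to $N-n$ contribute to $\bfX_{st}av$. Hence \eqref{eq:rec} and
integration by parts give the first line of
\begin{align*}
\Phi_s(\bfX_{st}av)
&=\sum_{i+j\leq N-n}\ \sum\Phi_s(\bfX^i_{st}a_{(1)})\,\oH_s(\bfX^j_{st}a_{(2)}v)\\
&\sim\sum\Phi_s(\bfX_{st}a_{(1)})\,\oH_s(\bfX_{st}a_{(2)}v)\\
&\sim\sum\bfZ_{st}\Phi_t(a_{(1)})\big(\oH_t(a_{(2)}v)+R_{st}(a_{(2)}v)\big)\\
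&=\bfZ_{st}\Phi_t(b)+\bfZ_{st}\sum\Phi_t(a_{(1)})R_{st}(a_{(2)}v).
\end{align*}
The second line adds the terms with $i+j>N-n$, which are $\sim0$ by regularity.
The third uses the inductive hypothesis together with $R_{st}(a_{(1)})\sim0$,
which holds because $|a_{(1)}|<n$. The fourth is \eqref{eq:rec}.

In the last sum $R_{st}(a_{(2)}v)\sim0$ unless $|a_{(2)}v|=n$, which happens only
for $a_{(1)}=1$, $a_{(2)}=a$. This leaves $\bfZ_{st}R_{st}(b)$, which is
$\sim R_{st}(b)$ because $\bfZ_{st}\approx_11$ and $R_{st}(b)\approx_{N-n}0$.
\end{proof}

To pass to the limit we use Lyons's sewing theorem, with exponent $(N+1)/p>1$.
Note that it says nothing about integration by parts.

\begin{thm}[{\cite[Theorem 3.3.1]{Lyo98}, \cite[Theorem 4.3]{LCL07}}]\label{thm:sew}
Let $(s,t)\mapsto\bfZ_{st}\in T^N(U)$ be continuous and regular, with $\bfZ^0=1$
and $\bfZ_{su}\bfZ_{ut}\approx\bfZ_{st}$. Then there is a continuous
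multiplicative map $\bfY$ into $T^N(U)$ with $\bfY^0=1$ and
$\bfY_{st}\approx\bfZ_{st}$.
\end{thm}

We also record the standard telescoping argument for uniqueness, in a form that
applies to $T^N_\boxtimes(U)$ as well as to $T^N(U)$.

\begin{lem}\label{lem:tel}
Let $A_{st}\approx B_{st}$ take values in a unital normed algebra, with $B$
bounded and multiplicative and $B_{tt}=1$. Then
$A_{t_0t_1}\cdots A_{t_{k-1}t_k}\to B_{st}$ as the mesh of the partition
$s=t_0<\cdots<t_k=t$ tends to zero. In particular, $A=B$ if $A$ is also
multiplicative.
\end{lem}

\begin{proof}
Let $P_j$ be the product of the first $j$ factors, $M\coloneqq\max_j|P_j|$ and
$C\coloneqq\sup|B|$. Since $(N+1)/p>1$ and $\omega$ is a control,
$\varepsilon\coloneqq\sum_i|A_{t_it_{i+1}}-B_{t_it_{i+1}}|$ tends to zero with
the mesh. The identity
\[
P_j-B_{st_j}=\sum_{i<j}P_i\,(A_{t_it_{i+1}}-B_{t_it_{i+1}})\,B_{t_{i+1}t_j}
\]
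gives $|P_j-B_{st_j}|\leq CM\varepsilon$. Thus $M\leq2C$ once
$C\varepsilon\leq1/2$, and then $|P_k-B_{st}|\leq2C^2\varepsilon$.
\end{proof}

We can now prove the lifting theorem of \cite{CDLR22}.

\begin{thm}[Lift of a controlled path]\label{thm:main}
Let $p\geq1$, let $\bfX$ be a weakly geometric $p$-rough path controlled by
$\omega$, and let $\oH$ be a $U$-valued $\bfX$-controlled path. Then $\bfZ$ is an
almost rough path. The limit
\[
\bfY_{st}\coloneqq\lim_{|\pi|\to0}\ \prod_{[u,v]\in\pi}\bfZ_{uv}
\]
over partitions $\pi$ of $[s,t]$ exists and defines a $U$-valued weakly geometric
$p$-rough path controlled by $\omega$. It satisfies $\bfY_{st}\approx\bfZ_{st}$
and has trace $H$, that is, $\bfY^1_{st}=H_t-H_s$.
\end{thm}

\begin{proof}
Continuity and regularity of $\bfZ$ were noted above. For almost
multiplicativity, apply Lemma \ref{lem:base} on $[s,u]$, by linearity, with
$\bfX^n_{ut}$ in place of $b$. Since $\bfX^n_{ut}\approx_n0$, each error is
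$\approx0$, and summing over $n$ gives
\[
\Phi_s(\bfX_{st})\approx\bfZ_{su}\Phi_u(\bfX_{ut})+R_{su}(\bfX_{ut}).
\]
By \eqref{eq:Z} and $\bfZ_{su}R_{ut}(1)\approx R_{ut}(1)$, this reads
\[
\bfZ_{st}+R_{st}(1)\approx\bfZ_{su}\bfZ_{ut}+R_{ut}(1)+R_{su}(\bfX_{ut}).
\]
The remainders on each side add up to $\oH_s(\bfX_{st})-H_t$, by their definition
\eqref{eq:R}. Hence $\bfZ_{st}\approx\bfZ_{su}\bfZ_{ut}$.

For integration by parts, put $P\coloneqq\Phi_s(\bfX_{st})$ and
$r\coloneqq R_{st}(1)\in U$. Lemma \ref{lem:coalg} gives
\[
\Delta P=\sum_{i+j\leq N}\Phi_s(\bfX^i_{st})\boxtimes\Phi_s(\bfX^j_{st})
\approx P\boxtimes P.
\]
Since $P\approx_11$ and $r\approx_N0$, it follows from \eqref{eq:Z} that
\[
\Delta\bfZ_{st}\approx P\boxtimes P-r\boxtimes1-1\boxtimes r
\approx(P-r)\boxtimes(P-r)=\bfZ_{st}\boxtimes\bfZ_{st}.
\]
Thus $\bfZ$ is an almost rough path.

Let $\bfY\approx\bfZ$ be the multiplicative map of Theorem \ref{thm:sew}. It is
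regular because $\bfZ$ is, and it equals the stated limit by Lemma \ref{lem:tel}.
In degree one every product in that limit equals $H_t-H_s$. Finally,
$\Delta\bfY$ and $\bfY\boxtimes\bfY$ are bounded and multiplicative in
$T^N_\boxtimes(U)$, and
\[
\Delta\bfY_{st}\approx\Delta\bfZ_{st}\approx\bfZ_{st}\boxtimes\bfZ_{st}
\approx\bfY_{st}\boxtimes\bfY_{st}.
\]
They are therefore equal, again by Lemma \ref{lem:tel}.
\end{proof}

We call $\bfY$ the \emph{lift} of $\oH$.

\begin{rem}[Banach spaces]
The proof uses no basis. It applies unchanged when $U,V$ are Banach spaces, all
tensor products are completed in the projective norm, and the maps $\oH_t$ are
bounded. Indeed, the norm of a linear map on $V^{\otimes n}$ is then its supremum
over words of length $n$, and Theorem \ref{thm:sew} holds in Banach spaces.
\end{rem}

\section{Change of reference and associativity}\label{sec:appl}

The two results of this section are also due to \cite{CDLR22}. The first rests on
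the following composition rule.

\begin{lem}\label{lem:comp}
For linear maps $h\colon T^N(V)\to U$ and $k\colon T^N(U)\to S$ we have
$\Phi_k\circ\Phi_h=\Phi_{k\circ\Phi_h}$.
\end{lem}

\begin{proof}
By \eqref{eq:rec} for $h$ and for $k$, and Lemma \ref{lem:coalg},
\[
\Phi_k\Phi_h(av)
=\sum\Phi_k\Phi_h(a_{(1)})\,k\big(\Phi_h(a_{(2)})h(a_{(3)}v)\big)
=\sum\Phi_k\Phi_h(a_{(1)})\,(k\circ\Phi_h)(a_{(2)}v).
\]
This is the recursion that determines $\Phi_{k\circ\Phi_h}$, and both maps send
$1$ to $1$.
\end{proof}

\begin{prop}[Change of controlling rough path]\label{prop:change}
Let $\bfY$ be the lift of $\oH$ and let $\oK$ be an $S$-valued $\bfY$-controlled
path. Define $(\oK*\oH)_t$ to be the restriction of $\oK_t\circ\Phi_t$ to
$T^{N-1}(V)$. Then $\oK*\oH$ is $\bfX$-controlled and has the same lift as $\oK$.
\end{prop}

\begin{proof}
Let $|b|=n<N$. The component of $\bfX_{st}b$ of degree $N$ is $\approx_{N-n}0$.
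This fact, Lemma \ref{lem:base} and condition \eqref{eq:R} for $\oK$ give in turn
\[
(\oK*\oH)_s(\bfX_{st}b)\approx_{N-n}\oK_s\big(\Phi_s(\bfX_{st}b)\big)
\approx_{N-n}\oK_s\big(\bfY_{st}\Phi_t(b)\big)
\approx_{N-n}\oK_t\big(\Phi_t(b)\big),
\]
where the last step uses that $\Phi_t(b)$ has degree at most $n$. So $\oK*\oH$ is
controlled.

In degree one, both approximate lifts equal $K_t-K_s$. In degree $m\geq2$ the map
$\Phi_h$ does not depend on the values of $h$ on $V^{\otimes N}$, so Lemma
\ref{lem:comp} gives
\[
\Phi_{(\oK*\oH)_s}(\bfX_{st})^m=\Phi_{\oK_s}\big(\Phi_s(\bfX_{st})\big)^m
\approx\Phi_{\oK_s}(\bfY_{st})^m.
\]
Here we used \eqref{eq:Z} and the fact that $\Phi_{\oK_s}(R_{st}(1))$ has degree
one. The two lifts coincide by Lemma \ref{lem:tel}.
\end{proof}

We recall the definition of the rough integral. Let $\oH$ be $\bfX$-controlled
with values in $\mathcal L(V,W)$, and define $\widehat H_t\colon T^N(V)\to W$ by
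$\widehat H_t(1)=0$ and $\widehat H_t(av)=\oH_t(a)v$. The integral
$\oI=\overline{\int}\,\oH\,\dif\bfX$ is the controlled path which agrees with
$\widehat H$ in degrees $1,\ldots,N-1$, and whose trace is the unique path with
$I_0=0$ and $I_t-I_s\approx\widehat H_s(\bfX_{st})$.

If $\overline J$ is $\bfX$-controlled with values in $\mathcal L(W,U)$, the
Leibniz product is
$(\overline J\cdot\oH)_t(b)\coloneqq\sum\overline J_t(b_{(1)})\circ\oH_t(b_{(2)})$
for $|b|<N$. It is controlled, since integration by parts and \eqref{eq:R} give
\[
(\overline J\cdot\oH)_s(\bfX_{st}b)
\approx_{N-|b|}\sum\overline J_s(\bfX_{st}b_{(1)})\circ\oH_s(\bfX_{st}b_{(2)})
\approx_{N-|b|}(\overline J\cdot\oH)_t(b).
\]

\begin{thm}[Associativity of the rough integral]\label{thm:assoc}
Let $\bfI$ be the lift of $\oI=\overline{\int}\,\oH\,\dif\bfX$, let $\oK$ be
$\bfI$-controlled with values in $\mathcal L(W,U)$, and set
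$\oL\coloneqq(\oK*\oI)\cdot\oH$. Then
\[
\Big(\overline{\int}\,\oK\,\dif\bfI\Big)*\oI=\overline{\int}\,\oL\,\dif\bfX,
\]
and the two integrals have the same lift.
\end{thm}

\begin{proof}
Let $\Psi_s\coloneqq\Phi_{\widehat H_s}$. This map agrees with $\Phi_{\oI_s}$ on
$T^{N-1}(V)$, and their components of degree at least two agree on all of
$T^N(V)$. With the definition of $I$, this gives
$\bfI_{st}\approx\Psi_s(\bfX_{st})$. By \eqref{eq:rec},
\[
\widehat K_s\big(\Psi_s(av)\big)
=\sum\oK_s\big(\Psi_s(a_{(1)})\big)\,\oH_s(a_{(2)})v=\widehat L_s(av),
\]
so $\widehat K_s\circ\Psi_s=\widehat L_s$. In degrees $1,\ldots,N-1$ this is the
claimed identity. Evaluated at $\bfX_{st}$ it gives
$\widehat K_s(\bfI_{st})\approx\widehat L_s(\bfX_{st})$, so the traces agree too.
The statement about lifts follows from Proposition \ref{prop:change}.
\end{proof}

\end{document}
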